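\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{cproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\de}{\mathsf{dist}_e}
\newcommand{\dd}{\mathsf{dist}_\Delta}
\newcommand{\Side}{\textup{\textsc{Sidestep}}}
\newcommand{\HC}{\textup{\textsc{Hamiltonian Cycle}}}
\newcommand{\DS}{\textup{\textsc{Dominating Set}}}
\newcommand{\IS}{\textup{\textsc{Independent Set}}}
\newcommand{\CL}{\textup{\textsc{Clique}}}
\newcommand{\VC}{\textup{\textsc{Vertex Cover}}}
\newcommand{\COL}{\textup{\textsc{Coloring}}}
\newcommand{\CC}{\textup{\textsc{Clique Cover}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
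\newcommand{\pc}{\operatorname{pc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Tight Radii for Answering Related Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bonnet's meta-problem $\Side(\Pi,\mathsf{dist},d)$, one may move an $n$-vertex input by a distance of $d(n)$ before solving $\Pi$ on it. The distance is either the number $\de$ of edited edges or their maximum degree $\dd$. For \IS, \CL, \VC, \COL, and \CC, the radii $n^{1/2}$ (under $\dd$) and $n^{4/3}$ (under $\de$) are known to be tractable, and optimal up to a factor $n^{o(1)}$.

We remove this factor for the first three problems: no radius $o(n^{1/2})$, respectively $o(n^{4/3})$, is tractable, unless W[1] has randomized fixed-parameter algorithms. Under the Exponential Time Hypothesis, this cannot be strengthened to NP-hardness. In contrast, \COL\ and \CC\ are NP-hard under randomized reductions at some radius $\Omega(n^{4/3})$ for $\de$. For these two problems under $\dd$, we reduce the gap to a polylogarithmic factor.

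Under $\de$, we also show that \HC\ has hardness radius $\Theta(n)$, where the previous lower bound was $n^{1/2-o(1)}$, and that \DS\ has a sharp threshold at $wn$, where $w=0.2784\ldots$ solves $w=e^{-1-w}$.
\end{abstract}

\section{Introduction}

Suppose that we are handed an instance of a hard problem, together with the permission to alter it a little before answering. How generous should this permission be to be of any use? Bonnet~\cite{Bonnet} turned this into a computational question. For several classical graph problems he found simple strategies, and proved that the exponent of their budget is the right one. In this paper we go from exponents to constant factors and, in one case, to the constant itself.

\medskip
\textbf{The meta-problem.}
Let $\Pi$ be a graph problem. On an $n$-vertex instance $I$, the problem $\Side(\Pi,\mathsf{dist},d)$ asks for an instance $J$ with $\mathsf{dist}(I,J)\le d(n)$, along with a correct answer to $\Pi$ on $J$. The vertex set may not change, nor may the threshold $k$ if $\Pi$ has one. We call $d$ the \emph{radius}.

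\medskip
\textbf{Metrics and radii.}
For graphs $G,H$ with the same vertices, $\de(G,H)$ is the number of pairs that are an edge in exactly one of them, and $\dd(G,H)$ is the maximum degree of the graph formed by these pairs. The \emph{hardness radius} is at least $d$ when $\Side(\Pi,\mathsf{dist},d)$ is NP-hard under Turing reductions. The \emph{tractability radius} is at most $d$ when this problem is in FP, that is, solvable in polynomial time.

\subsection{Related work}

\textbf{Known radii.}
To our knowledge, all previous bounds are from~\cite{Bonnet}; see Table~\ref{tab}. The main theorem there concerns \IS, \CL, \VC, \COL, and \CC. These problems are tractable at radius $n^{1/2}$ under $\dd$ and $n^{4/3}$ under $\de$, and NP-hard for any smaller exponent. The lower bounds use the $n^{1-\eps}$-inapproximability results of H\aa stad and Zuckerman~\cite{Hastad,Zuckerman}, and inherit their slack. We borrow from~\cite{Bonnet} the notion of a robust reduction and, for \DS, the use of blow-ups and of the greedy algorithm. For weighted problems, certified algorithms~\cite{MM} are a close relative of \Side.

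\medskip
\textbf{Resilience.}
Sudakov and Vu~\cite{SV} initiated the systematic study of how many edits it takes to destroy a graph property. Alon and Sudakov~\cite{AS} did so for the chromatic number of random graphs, and Lemma~\ref{lem:random} below is a variation on their result. Kun and Reyzin~\cite{KR} considered the complexity of coloring graphs that stay colorable after a few edge additions.

\medskip
\textbf{Dense subgraphs.}
Telling graphs with a $k$-clique from graphs whose $k$-vertex subgraphs all have density at most $1-\eps$ takes quasipolynomial time~\cite{FS}, and is not polynomial under the Exponential Time Hypothesis (ETH)~\cite{BKRW}. We find the same picture for \IS. Our lower bound needs a different construction, since $k$ has to be a prescribed power of $n$, and the positive instances too have to survive adversarial edits.

\subsection{Our results}

Section~\ref{sec:hd} deals with \HC\ and \DS. Bonnet asked for the hardness radius of the former under $\de$, and whether either problem is tractable at radius $\eps n$ for every $\eps>0$~\cite[Questions 1 and 2]{Bonnet}. Neither is, unless $\mathrm P=\mathrm{NP}$.

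\begin{theorem}\label{thm:ham}
$\Side(\HC,\de,cn)$ is NP-hard for every $c<1/1069$, and is in FP for $c=1/7$.
\end{theorem}

For \DS\ we locate the transition exactly. Throughout the paper, $w=0.2784\ldots$ is the solution of $w=e^{-1-w}$.

\begin{theorem}\label{thm:ds}
$\Side(\DS,\de,cn)$ is NP-hard for every $c<w$, and is in FP for every $c>w$.
\end{theorem}

Under $\dd$, every radius $\eps n$ is tractable for \DS~\cite{Bonnet}. So the next result answers~\cite[Question 3]{Bonnet} with $n^{1-o(1)}$.

\begin{theorem}\label{thm:dsd}
For every $\beta>0$, $\Side(\DS,\dd,n^{1-\beta})$ is NP-hard.
\end{theorem}

Section~\ref{sec:is} sharpens the main theorem of~\cite{Bonnet}. As usual in parameterized complexity, $d=o(f)$ is meant effectively in the next statement: $d\le f/g$ for some computable, non-decreasing, unbounded~$g$.

\begin{theorem}\label{thm:is}
Let $\Pi$ be \IS, \CL, or \VC. Unless every problem in W[1] has a bounded-error randomized fixed-parameter algorithm,
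\begin{itemize}
\item $\Side(\Pi,\dd,d)$ is not in FP for any $d=o(n^{1/2})$, and
\item $\Side(\Pi,\de,d)$ is not in FP for any $d=o(n^{4/3})$.
\end{itemize}
\end{theorem}

The reduction is adaptive. An algorithm for \Side\ can destroy the solution that we are looking for, but its edits then tell us something about this solution. There is a good reason for the hypothesis to be stronger than $\mathrm P\ne\mathrm{NP}$.

\begin{theorem}\label{thm:qp}
Let $\Pi$ be \IS, \CL, or \VC, and let $g=g(n)\ge1$ be computable in polynomial time. Then $\Side(\Pi,\dd,n^{1/2}/g)$ and $\Side(\Pi,\de,n^{4/3}/g)$ can be solved in time $2^{O(g^3\log^2n)}$.
\end{theorem}

When $g=n^{o(1)}$, these problems are therefore not NP-hard unless the ETH fails. Under the randomized ETH, which implies the hypothesis of Theorem~\ref{thm:is}, a radius such as $\sqrt n/\log n$ is neither tractable nor NP-hard. The intermediate zone mentioned as a possibility in~\cite{Bonnet} does exist. The two partition problems behave differently, at least under $\de$.

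\begin{theorem}\label{thm:col}
Let $\Pi$ be \COL\ or \CC.
\begin{enumerate}
\item For some $c>0$, $\Side(\Pi,\de,cn^{4/3})$ is NP-hard under randomized reductions.
\item Under the ETH, there is a $c$ such that $\Side(\Pi,\dd,\sqrt n/\log^cn)$ is not in FP.
\end{enumerate}
\end{theorem}

Finally, the optimization variants, for which the optimum of the edited graph has to be found, inherit all these lower bounds. They turn out to need no larger radius up to a constant factor, which answers~\cite[Question 4]{Bonnet}.

\begin{theorem}\label{thm:opt}
The optimization variants of the five problems are tractable at radius $2\sqrt n$ under $\dd$, and at radius $n^{4/3}$ under $\de$.
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\hline
Problem & Easy in \cite{Bonnet} & Hard in \cite{Bonnet} & Now easy & Now hard\\
\hline
\multicolumn{5}{c}{under $\de$}\\
\hline
\HC & $n/3$ & $n^{1/2-\eps}$ & $n/7$ & $n/1070$\\
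\DS & $n/e$ & $n^{1-\eps}$ & $(w+\eps)n$ & $(w-\eps)n$\\
\IS & $n^{4/3}$ & $n^{4/3-\eps}$ & & every $o(n^{4/3})$\\
\COL & $n^{4/3}$ & $n^{4/3-\eps}$ & & $cn^{4/3}$\\
\hline
\multicolumn{5}{c}{under $\dd$}\\
\hline
\DS & $\eps n$ & & & $n^{1-\eps}$\\
\IS & $n^{1/2}$ & $n^{1/2-\eps}$ & & every $o(n^{1/2})$\\
\COL & $n^{1/2}$ & $n^{1/2-\eps}$ & & $n^{1/2}/\log^cn$\\
\hline
\end{tabular}
\caption{Old and new radii; see the theorems for the hypotheses. \CL\ and \VC\ behave like \IS, and \CC\ like \COL.}
\label{tab}
\end{table}

\subsection{Open questions}

One case of the main theorem of~\cite{Bonnet} still has an unbounded gap.

\begin{question}
Is \COL\ tractable under $\dd$ at some radius $o(\sqrt n)$?
\end{question}

Theorem~\ref{thm:is} says nothing about constant factors.

\begin{question}
Is \IS\ tractable at radius $\eps\sqrt n$ under $\dd$, or $\eps n^{4/3}$ under $\de$, for every fixed $\eps>0$?
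\end{question}

We do not know how to derandomize the reductions of Section~\ref{sec:is}. The constant for \HC\ is also open; our proof ties it to the approximability threshold of $(1,2)$-TSP.

\section{Notation and tools}

Logarithms are in base 2, except for $\ln$. We write $\alpha(G)$ and $\chi(G)$ for the independence and chromatic numbers of $G$. For a set $F$ of pairs, $G+F$ and $G-F$ are obtained by adding and removing these pairs, and $\deg_F(v)$ is the number of pairs of $F$ containing $v$. An event holds \emph{with high probability} if its probability tends to 1. We assume that the instances we reduce from are large enough, as the others can be solved by brute force.

Given a metric and a radius, an instance is \emph{robustly positive} if all the instances within that radius are positive, and \emph{robustly negative} if they are all negative. An algorithm for \Side\ tells these two kinds apart. Our problems are monotone, so robustness only has to be checked against deletions, or only against additions. Our algorithms return a solution with every positive answer, while our lower bounds only use the edited graph and the yes/no answer.

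Complementing the graph, or replacing $k$ by $n-k$, preserves both distances. Hence, as observed in~\cite{Bonnet}, results transfer between \IS, \CL, and \VC, and between \COL\ and \CC.

Besides Chernoff bounds, we use an inequality of Bellare and Rompel~\cite{BR}. If $t\ge4$ is even and $Y$ is a sum of $t$-wise independent variables with values in $[0,1]$, then for every $A>0$,
\begin{equation}\label{eq:br}
\Pr[\,|Y-\E Y|\ge A\,]\le 8\left(\frac{t\,\E Y+t^2}{A^2}\right)^{t/2}.
\end{equation}

\section{Hamiltonian Cycles and Dominating Sets}\label{sec:hd}

\subsection{A linear radius for \HC}

Let $\pc(H)$ be the least number of vertex-disjoint paths covering $V(H)$. Adding universal vertices is the textbook reduction from path covers to Hamiltonicity. We show that it is robust.

\begin{lemma}\label{lem:join}
Let $G$ be obtained from $H$ by adding $a\ge1$ universal vertices, and let $\de(G,G')\le d$. If $G'$ is Hamiltonian, then $\pc(H)\le a+d$. If $\pc(H)\le a-d-1$, then $G'$ is Hamiltonian.
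\end{lemma}
\begin{proof}
Removing the $a$ new vertices and the added edges from a Hamiltonian cycle of $G'$ leaves at most $a+d$ paths of $H$. This is the first statement.

For the second, we may assume that $G'$ is a subgraph of $G$. Note that $a\ge d+2$. Let $n=|V(G)|$, and let $xy$ be a deleted edge where $y$ is a new vertex. The degrees of $x$ and $y$ in $G'$ sum to at least $a+(n-1)-(d+1)\ge n$. By the Bondy--Chv\'atal theorem~\cite{BC}, adding an edge between two vertices with degree sum at least $n$ does not affect Hamiltonicity. So we may restore all the edges incident to new vertices. What remains of $H$ is covered by at most $\pc(H)+d\le a$ disjoint paths, and the new vertices link them into a Hamiltonian cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
A $\nu$-vertex graph $H$ defines an instance of $(1,2)$-TSP, in which edges cost 1 and non-edges cost 2. Its optimum $\mathrm{opt}(H)$ is $\nu+\pc(H)$ or $\nu+\pc(H)-1$. Karpinski and Schmied~\cite{KS} proved that, for every $r<535/534$, it is NP-hard to distinguish $\mathrm{opt}(H)\le T$ from $\mathrm{opt}(H)>rT$, where $T\ge\nu$ is given. As $c<1/1069$, we can take $r>\frac{1+c}{1-c}$.

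Let $n=\lceil (T+2)/(1-c)\rceil$, $a=n-\nu$, and $d=\lfloor cn\rfloor$, and build $G$ as in Lemma~\ref{lem:join}. If $\mathrm{opt}(H)\le T$, then $a-d\ge T+2-\nu\ge\pc(H)+1$, so $G$ is robustly positive. If $G$ is not robustly negative, then $\mathrm{opt}(H)\le\nu+a+d\le(1+c)n\le rT$. This proves the lower bound.

For the upper bound, run an $8/7$-approximation algorithm for $(1,2)$-TSP~\cite{BK,AMP} on the input graph. If the tour uses at most $n/7$ non-edges, add them. Otherwise the input itself is not Hamiltonian.
\end{proof}

With the gap $2639/2634$ of a recent preprint~\cite{LSZ}, the same proof gives NP-hardness at radius $n/1055$.

\subsection{The algorithm for \DS}

If most degrees are large, a random set dominates almost enough vertices. Otherwise we can afford to isolate many vertices, which gives the greedy algorithm a head start. The following inequality takes care of the case when $k$ is linear in $n$.

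\begin{lemma}\label{lem:int}
If $a\ge0$ and $b-a\ge2-w$, then $\int_a^b\frac{dz}{\lceil z\rceil}\le\ln\frac{b+w}{a+w}$.
\end{lemma}
\begin{proof}
We show that $\frac1{z+w}-\frac1{\lceil z\rceil}$ has a non-negative integral over $[a,b]$. Let $m\ge1$ be an integer. This function is positive on $I_m=(m-1,m-w)$, with integral at least $(1-w)^2/(2m^2)$. It is negative on $J_m=(m-w,m)$, with integral at least $-w^2/(2m^2)$. Since $(1-w)^2>5w^2$, each $I_m$ compensates for $J_{m-1}$ and $J_m$ together. Finally $I_m,J_m,I_{m+1}$ have total length $2-w$, so if $[a,b]$ meets $J_m$, then it contains $I_m$ or $I_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}, upper bound]
Let $c=w+\eps$, and let $(G,k)$ be the input. Isolated vertices belong to every dominating set, so we remove them and decrease $k$ accordingly. If now $k\le2/\eps$, we use brute force. If $k\ge n/2$, the smaller side of a 2-coloring of a spanning forest without isolated vertices gives a solution. So assume that $2/\eps<k<n/2$.

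Set $h=k/(1+w)$ and $y=n/h$. Then $2(1+w)<y\le\eps n$. Call a vertex \emph{low} if its degree is at most $y$. Note that a non-empty set leaving $u$ vertices undominated becomes dominating after $u$ edge additions.

\medskip
\textbf{Fewer than $wh$ vertices are low.}
A uniformly random $k$-set fails to dominate a vertex that is not low with probability at most $(1-k/n)^{1+y}\le(1-k/n)e^{-1-w}=(1-k/n)w$. The expected number of undominated vertices is thus at most $wh+w(n-k)\le wn$. We find a set that is at least as good by the method of conditional expectations, and add the missing edges.

\medskip
\textbf{At least $wh$ vertices are low.}
Let $L$ consist of $\lceil wh\rceil$ low vertices. Run $k$ steps of the greedy algorithm in $G-L$, each step picking a vertex that dominates the most new vertices. Let $u$ vertices of $G-L$ remain undominated. If $u\le w(n-h)$, then adding $u+|L|\le wn+1\le cn$ edges is enough.

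Otherwise we delete the edges incident to $L$, of which there are at most $(wh+1)y\le cn$, and answer negatively. Suppose that this answer is wrong. Then $G-L$ is dominated by $k-|L|\le h$ vertices. So a greedy step takes the number of undominated vertices from $x$ to some $x'\le x-\lceil x/h\rceil$, which implies $\int_{x'/h}^{x/h}dz/\lceil z\rceil\ge1/h$. Summing over the $k$ steps,
\[
1+w=\frac kh\le\int_{u/h}^{(n-|L|)/h}\frac{dz}{\lceil z\rceil}<\int_{w(y-1)}^{y-w}\frac{dz}{\lceil z\rceil}\le\ln\frac1w=1+w,
\]
a contradiction. Lemma~\ref{lem:int} applies because $(1-w)y>2(1-w^2)>2-w$.
\end{proof}

\subsection{The lower bounds for \DS}

We need a version of Feige's theorem on maximum coverage~\cite{Feige} in which the same vertices act as sets and as elements, and the solutions are evenly spread. The spreading comes from the zero-knowledge idea of Feige, Halld\'orsson, Kortsarz, and Srinivasan~\cite{FHKS}.

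\begin{lemma}\label{lem:spread}
For every $\eps>0$, given a graph $H$ with loops allowed and an integer $\kappa$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] There is a random set $D$ of $\kappa$ vertices that always contains a neighbor of every vertex, and contains each vertex with probability $\kappa/|V(H)|$.
\item[No:] For every set of $j$ vertices, at least a fraction $e^{-j/\kappa}-\eps$ of the vertices have no neighbor in it.
\end{description}
Moreover $\kappa$ can be assumed larger than any given constant.
\end{lemma}
\begin{proof}
Choose $t$ such that $(1-1/t)^{tx}\ge e^{-x}-\eps/3$ for all $x\ge0$. Let $M=\lceil t\ln(3/\eps)\rceil$ and $\delta=\eps/(3t^2M^2)$.

\medskip
\textbf{Label cover.}
It is NP-hard to tell 3-colorable 5-regular graphs from those in which every 3-coloring has a constant fraction of monochromatic edges~\cite{FHKS}. Consider the game in which one prover properly colors a random edge, and the other has to give the same color to a random endpoint of this edge. Repeat it in parallel until its value is at most $\delta$ in the no-case~\cite{Raz}. Then duplicate questions so that both provers have equally many, which does not change the value.

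We get a regular bipartite graph $(U,V,E)$ with $|U|=|V|$, alphabets $\Sigma_U,\Sigma_V$ of constant size, and for each $e\in E$ a map $\pi_e:\Sigma_U\to\Sigma_V$ whose fibers have equal size. In the no-case, every labeling satisfies at most a fraction $\delta$ of the edges. In the yes-case, permute the three colors at random, independently in each repetition. This gives a random labeling that satisfies all the edges, and in which the label of each vertex is uniform.

\medskip
\textbf{A set system.}
There are now $t$ provers, indexed by $\mathbb Z_t$. On $r=(u_1v_1,\dots,u_tv_t)\in E^t$, prover $i$ gets the question $Q_i(r)=(v_1,\dots,v_{i-1},u_i,v_{i+1},\dots,v_t)$. An answer $a$ labels these $t$ vertices. Its \emph{projection} $\pi_{r,i}(a)\in\Sigma_V^t$ is obtained by applying $\pi_{u_iv_i}$ to the $i$th label. There are $h=t|V|^t$ pairs $(i,Q)$ of a prover and a question.

The ground set $\mathcal Z$ consists of the pairs $(r,\varphi)$ with $r\in E^t$ and $\varphi:\Sigma_V^t\to\mathbb Z_t$. The family $\mathcal A$ has, for each prover $i$, question $Q$, and answer $a$, the set
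\[
A_{i,Q,a}=\{(r,\varphi): Q_i(r)=Q\text{ and }\varphi(\pi_{r,i}(a))=i\}.
\]
Every question has $b=|\Sigma_U||\Sigma_V|^{t-1}$ answers, and every element lies in $|\Sigma_V|^t\cdot|\Sigma_U|/|\Sigma_V|=b$ sets. So every element lies in a fraction $1/h$ of the sets. We establish three more properties.

(a) \emph{There is a random set $T$ of $h$ elements, with uniform marginals, that meets every set of $\mathcal A$.} Partition $E$ into perfect matchings. Pick $M_1,\dots,M_t$ among them, and pick $\varphi$, all uniformly and independently. Let $T=\{(r,\varphi+s): r\in M_1\times\dots\times M_t,\ s\in\mathbb Z_t\}$. Every question is asked at one such $r$, and then one value of $s$ fits.

(b) \emph{In the yes-case, there is a random family $\mathcal S$ of $h$ sets, with uniform marginals, that covers $\mathcal Z$.} Answer every question with $t$ independent copies of the random labeling, one per coordinate. At any $r$, all the answers have the same projection $\sigma$, and prover $\varphi(\sigma)$ covers $(r,\varphi)$.

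(c) \emph{In the no-case, any $j$ sets miss at least a fraction $e^{-j/h}-\eps$ of $\mathcal Z$.} Let $j_r$ be the number of chosen sets whose question is asked at $r$, so that $\E_rj_r=tj/h$. Call $r$ \emph{consistent} if two of these sets belong to different provers and have the same projection.

We have $\Pr[r\text{ is consistent and }j_r\le M]\le t^2M^2\delta=\eps/3$. Indeed, let each prover answer at random among its chosen answers to the question received. At such an $r$, some two provers $i\ne i'$ agree with probability at least $1/M^2$. However, once the other coordinates of $r$ are fixed, these two provers play the label cover game in coordinate $i$. So they agree with overall probability at most $\delta$.

If $r$ is not consistent, at least a fraction $(1-1/t)^{j_r}$ of the pairs $(r,\varphi)$ are missed. If $j_r>M$, this quantity is at most $\eps/3$. By convexity, the missed fraction is at least $(1-1/t)^{tj/h}-2\eps/3$, and (c) follows.

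\medskip
\textbf{The graph.}
Let $\kappa=h^2$ and $V(H)=\mathcal A\times\mathcal Z$. Make $(A,z)$ and $(A',z')$ adjacent when $z'\in A$ and $z\in A'$. In the yes-case, take $D=\mathcal S\times T$ with $\mathcal S$ and $T$ independent.

In the no-case, consider $j$ vertices $(A_i,z_i)$, and let $j(A')$ be the number of indices $i$ with $z_i\in A'$. Its average over $A'\in\mathcal A$ is $j/h$. By (c), at least a fraction $e^{-j(A')/h}-\eps$ of the vertices $(A',z')$ have no neighbor among the $j$ vertices. We conclude by convexity.
\end{proof}

Deleting $cn$ edges from a blow-up of $H$ leaves at most about $2c\kappa$ vertices undominated by $D$ on average, since an edge has two endpoints. To reach $w$, we must only pay $c\kappa$. We do so with helper vertices, which dominate lightly damaged vertices in large batches.

\begin{proof}[Proof of Theorem~\ref{thm:ds}, lower bound]
Fix $c<w$, so that $c<e^{-1-c}$. Let $L$ be a large integer and $\eps=1/L$. Take $(H,\kappa)$ from Lemma~\ref{lem:spread}, with $\kappa$ large compared with $L$.

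\medskip
\textbf{Construction of $G$.}
Let $\kappa'=L^2\kappa$. Replace each vertex of $H$ by $L\kappa'^L$ copies, two distinct copies being adjacent when their originals are. Call $Y$ the set of copies, and let $N=|Y|$. Partition $Y$ arbitrarily into $\kappa'$ \emph{groups} of equal size. Add a clique of $\eps N$ \emph{helpers}, distributed evenly among the $\kappa'^L$ ordered $L$-tuples of groups. Make each helper adjacent to all the vertices in the groups of its tuple. The resulting graph $G$ has $n=(1+\eps)N$ vertices. Set $k=\lfloor(1+c+6\eps)\kappa\rfloor\le2\kappa$.

\begin{claim}
In the no-case, $(G,k)$ is robustly negative.
\end{claim}
\begin{cproof}
A helper has at most $\eps N/\kappa$ neighbors in $Y$. So any $k$ vertices leave at least $(e^{-k/\kappa}-3\eps)N-k$ vertices undominated. This exceeds $cn$ when $L$ is large enough. An added edge takes care of at most one of these vertices.
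\end{cproof}

\begin{claim}
In the yes-case, $(G,k)$ is robustly positive.
\end{claim}
\begin{cproof}
Let $F$ be a set of at most $cn\le(c+\eps)N$ edges, and let $\theta=\frac\eps2(\eps^4/2)^L$. Call $v\in Y$ \emph{heavy} if $\deg_F(v)>\theta N/\kappa$, and \emph{light} otherwise. There are at most $2\kappa/\theta$ heavy vertices. As $N\ge\kappa^3$, their $F$-degrees sum to at most $|F|+(2\kappa/\theta)^2\le(c+2\eps)N$.

Sample $D$, and replace each of its vertices by a uniformly random copy. Each vertex of $Y$ is chosen with probability $\kappa/N$. So $v\in Y$ is undominated in $G-F$ with probability at most $\deg_F(v)\kappa/N$. Let $u_1$ and $u_2$ count the undominated heavy and light vertices. Then $\E u_1\le(c+2\eps)\kappa$ and $\E u_2\le2\kappa$. Fix an outcome with $u_1+\eps u_2\le(c+4\eps)\kappa$.

We show that, for every set $R$ of $\lceil\eps\kappa\rceil$ light vertices, some helper has $L$ neighbors in $R$ in the graph $G-F$. If a group contains $L$ vertices of $R$, then at least $\eps N/\kappa'=\eps^3N/\kappa$ helpers are adjacent to all of them in $G$. At most $L\theta N/\kappa<\eps^3N/\kappa$ of these helpers lose one of these edges. Otherwise $R$ meets at least $\eps^2\kappa$ groups. The number of helpers whose tuple consists of $L$ distinct such groups is at least
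\[
\left(\frac{\eps^2\kappa-L}{\kappa'}\right)^L\eps N\ge2\theta N,
\]
and at most $|R|\theta N/\kappa\le\theta N$ of them lose an edge to $R$.

Hence, with at most $\eps u_2$ helpers, we dominate all but at most $\eps\kappa$ of the undominated light vertices. We put the latter and the $u_1$ heavy vertices in the solution. Finally some helper has $F$-degree at most $2L$. This helper and its $F$-neighbors, at most $\eps\kappa$ vertices in all, dominate every helper. The solution has size at most $\kappa+u_1+\eps u_2+2\eps\kappa\le(1+c+6\eps)\kappa$.
\end{cproof}

As $L$ is a constant, the reduction takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dsd}]
We may assume $\beta\le1$. Let $C=\lceil3/\beta\rceil$. Given a $\nu$-vertex graph $H$ and $k<\nu/C$, it is NP-hard to tell whether its domination number is at most $k$ or more than $Ck$~\cite{BGLR}. Blow up every vertex into a clique of size $s=\nu^{C-1}$, and use the threshold $Ck$. Then $n=\nu^C$, and the radius $d$ is at most $s/\nu^2$.

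In the first case, pick $C$ random vertices in the clique of each vertex of a minimum dominating set. After the edits, a given vertex is undominated with probability at most $(d/s)^C<1/n$. So some choice is dominating. In the second case, any $Ck$ vertices leave a whole clique undominated, and the added edges reach at most $Ckd<s$ of its vertices.
\end{proof}

\section{\IS, \COL, and their Relatives}\label{sec:is}

\subsection{Algorithms}

The algorithms of~\cite{Bonnet} plant either an independent set or a partition into cliques. For the optimization variants, we plant both.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Split the vertices into $k$ parts as evenly as possible, and turn each part into a clique. Pick one vertex per part, and delete the edges between the picked vertices. The resulting independent set and clique cover both have size $k$, so both are optimum. With $k=\lceil\sqrt n\rceil$, every vertex is in at most $2\sqrt n$ edits. With $k=\lceil(n^2/2)^{1/3}\rceil$, there are at most $k^2/2+n^2/(2k)\le n^{4/3}$ edits when $n$ is large. Small inputs are solved by brute force.
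\end{proof}

The next proof uses the branching of Kleitman and Winston~\cite{KW}; compare with~\cite{FS}.

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Let $(G,k)$ be an instance of \IS\ with $k\ge1$. Set $b=n^{1/2}$ for $\dd$, and $b=n^{2/3}$ for $\de$. If $k-1\ge gb$, we turn a balanced partition into $k-1$ parts into cliques. This adds at most $n/(gb)$ edges at each vertex, which is within the radius, and gives a negative instance. So assume that $k\le2gb$, and let $p=1/(4g^3)$.

Start from $A=V(G)$. While some $v\in A$ has more than $p|A|$ neighbors in $A$, branch on removing $v$ or removing its neighbors. Along a branch, the second option is taken $O(\log n/p)$ times. So there are $n^{O(\log n/p)}$ leaves. Every independent set is contained in the set $A$ of some leaf. If no leaf has $|A|\ge k$, then $(G,k)$ is negative.

Otherwise, partition such an $A$ into $j=\lfloor|A|/k\rfloor$ parts, and move vertices one at a time as long as this decreases the number of edges within parts~\cite{Lovasz}. In the end, every vertex has at most $p|A|/j\le2pk$ neighbors in its own part. Take $k$ vertices in a largest part and delete the edges among them. These edges have maximum degree at most $2pk\le b/g$, and there are at most $pk^2\le b^2/g$ of them.
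\end{proof}

\subsection{Intersections of random sets}

Our two randomized reductions attach a random set $C_v$ of \emph{points} to every vertex $v\in V$. We need to know that many of these sets can only intersect each other by going through a few popular points. Given a parameter $q$ and $S\subseteq V$, a point is \emph{$S$-heavy} if it lies in $C_v$ for more than $q^{-1/20}|S|$ vertices $v\in S$, and \emph{$S$-light} otherwise.

Suppose that $|S|\ge q^{1/3}$ and that any two sets share at most $b$ points. A heavy point is shared by at least $q^{-1/10}|S|^2/2$ ordered pairs of distinct vertices of $S$. Hence
\begin{equation}\label{eq:heavy}
\text{at most $2bq^{1/10}$ points are $S$-heavy.}
\end{equation}

\begin{lemma}\label{lem:light}
Let $1/\lambda$ be a positive integer, $t=500/\lambda$, $q$ be large in terms of $\lambda$, and $|V|\le q^7$. Let the points be partitioned into layers, and let $(C_v)_{v\in V}$ be independent, identically distributed sets of points. Assume that the traces of $C_v$ on the layers are $t$-wise independent and have size at most 2, and that $\E|C\cap C_v|\le\lambda$ for every possible value $C$ of these sets.

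Then with probability at least $1-q^{-2}$, in every $S\subseteq V$ of size at least $q^{1/3}$, at most $4\lambda|S|^2$ ordered pairs of distinct vertices share an $S$-light point.
\end{lemma}
\begin{proof}
Let $\tau=q^{-1/20}$, and suppose that a set $S$ of size $s$ violates the conclusion. Then there is a set $R\subseteq S$ of $\lceil\lambda s\rceil$ vertices, each sharing light points with at least $3\lambda s$ other vertices of $S$, hence with at least $2\lambda s$ vertices of $T=S\setminus R$.

We bound the probability of this event for fixed $S$ and $R$, conditionally on $(C_u)_{u\in T}$. For a point $\omega$, let $m(\omega)$ be the number of $u\in T$ with $\omega\in C_u$ if this number is at most $\tau s$, and 0 otherwise. For $v\in R$, let
\[
Y_v=\frac1{2\tau s}\sum_{\omega\in C_v}m(\omega)\qquad\text{and}\qquad A=\frac\lambda{2\tau}.
\]
Grouped by layers, $Y_v$ is a sum of $t$-wise independent variables in $[0,1]$, and $\E Y_v\le A$. The event implies that $Y_v\ge2A$ for every $v\in R$. By~\eqref{eq:br}, each of these independent inequalities has probability $O_\lambda(q^{-t/40})\le q^{-t/50}$. So the event has probability at most $q^{-t\lambda s/50}=q^{-10s}$. There are at most $(2|V|)^s\le q^{8s}$ choices for $(S,R)$, and $\sum_{s\ge q^{1/3}}q^{-2s}\le q^{-2}$.
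\end{proof}

\subsection{The lower bound for \IS}

\begin{proof}[Proof of Theorem~\ref{thm:is}]
We reduce from the following problem. There are $K$ variables with non-empty domains $D_1,\dots,D_K$ of size at most $N$, and at most $2K$ constraints. Every variable occurs in some constraint. A constraint $e$ on two variables $i,j$ comes with maps $h_{e,i}:D_i\to\{1,\dots,N\}$ and $h_{e,j}:D_j\to\{1,\dots,N\}$, and requires that $h_{e,i}(a_i)=h_{e,j}(a_j)$. This problem contains \textsc{Grid Tiling}, so it is W[1]-hard with parameter $K$~\cite{Cygan}.

Let $B$ be four times the number of constraints, $\lambda=1/(1000B^2)$, and $t=500/\lambda$. Let $q$ be the least prime exceeding both $4N/\lambda$ and a sufficiently large computable function of $K$. Set
\[
P=q^2\ \text{ for }\dd,\qquad\qquad P=q^4\ \text{ for }\de.
\]

\textbf{The vertices.}
Fix $X\subseteq\F_q$ of size $\lfloor\lambda q\rfloor\ge2N$. A \emph{point} is an element of $X\times\F_q$, and its layer is its first coordinate. We identify a polynomial over $\F_q$ with its graph over $X$, which we call a \emph{curve}. Two curves \emph{meet} if they share a point.

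For each constraint $e$, variable $i$ of $e$, and $\sigma\in\{0,1\}$, create a \emph{block} $V_{e,i,\sigma}$ of $q^2P$ vertices. There are $B$ blocks and $n=Bq^2P\le q^7$ vertices. Every vertex $v$ gets two independent, uniformly random polynomials $f_v,g_v$ of degree at most $t$. With probability at least $2/3$, the following all hold.
\begin{itemize}
\item[(P1)] For $u\ne v$, neither $f_u-f_v$ nor $g_u-g_v$ is constant.
\item[(P2)] For any points $\omega,\omega'$, each block has between $(1-\lambda)P$ and $(1+\lambda)P$ vertices $v$ with $\omega\in f_v$ and $\omega'\in g_v$.
\item[(P3)] For any points $\omega_1\ne\omega_2$ and $\omega'$, at most $P/\sqrt q$ vertices $v$ have $\omega_1,\omega_2\in f_v$ and $\omega'\in g_v$. The same holds with $f$ and $g$ swapped.
\item[(P4)] The conclusion of Lemma~\ref{lem:light} holds for the family $(f_v)$ and, for each $h\in\F_q$, for the family obtained from $(g_v)$ by adding $h$ in all the blocks with $\sigma=0$.
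\end{itemize}
Indeed, (P1) fails with probability at most $n^2q^{-t}$. The counts in (P2) and (P3) are binomial, with mean $P$ and at most $BP/q$ respectively, so Chernoff and union bounds apply. For (P4), we use Lemma~\ref{lem:light} $q+1$ times. From now on we assume (P1)--(P4), and make no further random choice. By (P1) and~\eqref{eq:heavy}, a set of at least $q^{1/3}$ vertices has at most $q^{1/8}$ heavy points in each family of (P4).

\medskip
\textbf{The edges.}
They depend on a tuple $\ell$ of surjections $\ell_i:X\to D_i$, which will vary. Two distinct vertices $u\in V_{e,i,\sigma}$ and $v\in V_{e',i',\sigma'}$ are adjacent in $G_\ell$ in any of the following cases.
\begin{itemize}
\item[(E1)] $i=i'$, and $f_u,f_v$ do not meet.
\item[(E2)] $(e,\sigma)=(e',\sigma')$, and $g_u,g_v$ do not meet.
\item[(E3)] $(e,i)=(e',i')$, $\sigma=0$, $\sigma'=1$, and there is no $x\in X$ such that $f_u(x)=f_v(x)$ and the curve $g_u+h_{e,i}(\ell_i(x))$ meets $g_v$.
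\end{itemize}
The threshold is $k=\lceil(B-\frac14)P\rceil$.

\begin{claim}\label{clm:sound}
If a set $S$ of $k$ vertices spans at most $\lambda P^2$ edges of $G_\ell$, then the constraints are satisfiable.
\end{claim}
\begin{cproof}
Let $Z_f$ and $Z_g$ be the sets of $S$-heavy points for $(f_v)$ and $(g_v)$. Two distinct vertices $u,v\in S$ form a \emph{bad} pair if they are adjacent, or $f_u,f_v$ share a point outside $Z_f$, or $g_u,g_v$ share a point outside $Z_g$. Otherwise they form a \emph{good} pair. By (P4), there are at most $10\lambda B^2P^2=P^2/100$ ordered bad pairs.

Discard the vertices with at least $P/10$ bad partners; there are at most $P/10$ of them. Also discard every $v$ such that $f_v\cap Z_f$ and $g_v\cap Z_g$ are both non-empty and one of them has at least two points. By (P3), there are at most $2q^{3/8}P/\sqrt q\le P/10$ such vertices. Let $S_\beta$ be what remains of $S$ in block $\beta$.

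Suppose that $|S_\beta|\ge P/2$. Then any two vertices of $S_\beta$ have a common good partner in $S_\beta$. By (E1) and (E2), a good pair of $S_\beta$ shares a point of $Z_f$ on its $f$-curves, and a point of $Z_g$ on its $g$-curves. So there are points $\omega_\beta,\omega'_\beta$ such that
\[
f_v\cap Z_f=\{\omega_\beta\}\quad\text{and}\quad g_v\cap Z_g=\{\omega'_\beta\}\qquad\text{for every }v\in S_\beta,
\]
and $|S_\beta|\le(1+\lambda)P$ by (P2). This upper bound thus holds for all the blocks. Therefore every block satisfies
\[
|S_\beta|\ge(B-\tfrac14)P-P/5-(B-1)(1+\lambda)P\ge P/2,
\]
and has its two points $\omega_\beta,\omega'_\beta$.

Between any two sets $S_\beta$ there are at least $\frac P2(\frac P2-\frac P{10})=P^2/5$ good pairs. By (E1), $\omega_{e,i,\sigma}$ only depends on $i$; call it $(x_i,y_i)$, and set $a_i=\ell_i(x_i)$. By (E2), $\omega'_{e,i,\sigma}$ only depends on $(e,\sigma)$; call it $\omega'_{e,\sigma}$.

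Fix $e$ and a variable $i$ of $e$, and let $h=h_{e,i}(a_i)$. We show that $\omega'_{e,1}=\omega'_{e,0}+(0,h)$. For a good pair $(u,v)\in S_{e,i,0}\times S_{e,i,1}$, the only common point of $f_u$ and $f_v$ is $(x_i,y_i)$. So $g_u+h$ meets $g_v$ by (E3). Apply (P4) with this $h$ to the set $S_{e,i,0}\cup S_{e,i,1}$. At most $4\lambda B^2P^2=P^2/250$ of these pairs meet at a light point. If the equality failed, each other pair would meet at a heavy point different from $\omega'_{e,0}+(0,h)$ or different from $\omega'_{e,1}$. For a given heavy point, this leaves at most $P/\sqrt q$ choices for $u$ in the first case, and for $v$ in the second, by (P3). That accounts for at most $2q^{1/8}(P/\sqrt q)BP$ pairs, too few to reach $P^2/5$.

Thus $h_{e,i}(a_i)$ is the same for the two variables of $e$, and $(a_1,\dots,a_K)$ is a solution.
\end{cproof}

\textbf{Attacked values.}
Let $F$ be a set of edges added to $G_\ell$. The \emph{$i$-load} of $x\in X$ is the number of edges $uv\in F$ with $f_u(x)=f_v(x)$ and both endpoints in blocks of variable $i$. By (P1), the $i$-loads sum to at most $t|F|$. We say that $F$ \emph{attacks} $a\in D_i$ if the average $i$-load on $\ell_i^{-1}(a)$ exceeds $8Kt|F|/|X|$. For each $i$, the preimages of the attacked values have total size at most $|X|/(8K)$.

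\begin{claim}\label{clm:compl}
There is a $C$, depending only on $K$, such that if $F$ attacks no value of some solution $(a_1,\dots,a_K)$, then $\alpha(G_\ell+F)\ge(1-\lambda)BP-C|F|/q^4$.
\end{claim}
\begin{cproof}
Let $h_e$ be the common value of $h_{e,i}(a_i)$ for the two variables of $e$. Pick $x_i\in\ell_i^{-1}(a_i)$, $y_i\in\F_q$, $\xi\in X$, and $\eta\in\F_q$, all uniformly and independently. Let $I$ consist of the vertices $v\in V_{e,i,\sigma}$, over all the blocks, such that
\[
f_v(x_i)=y_i\qquad\text{and}\qquad g_v(\xi)=\eta+\sigma h_e.
\]
None of (E1)--(E3) applies within $I$, and $|I|\ge(1-\lambda)BP$ by (P2).

Let $uv\in F$. By (P1), the conditions on $g_u$ and $g_v$ both hold with probability at most $t/(q|X|)$, independently of those on $f_u$ and $f_v$. The latter both hold with probability $1/q^2$ if $u$ and $v$ have different variables. Over the edges within variable $i$, their probabilities sum to at most $8Kt|F|/(q|X|)$, since $a_i$ is not attacked. So the expected number of edges of $F$ within $I$ is at most
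\[
\frac t{q|X|}\left(\frac1{q^2}+\frac{8K^2t}{q|X|}\right)|F|\le\frac{C|F|}{q^4}.
\]
Fix an outcome with at most that many edges, and remove one endpoint of each.
\end{cproof}

\textbf{One call to \Side.}
Let $\eps=\min(\lambda/B,\,1/(8BC))$. For $\dd$ we have $n=Bq^4$, so $d(n)\le\eps q^2$, as $d=o(n^{1/2})$ and $q$ is large in terms of $K$. For $\de$ we have $n=Bq^6$, and likewise $d(n)\le\eps q^8$. In both cases, an instance within the radius has at most $\eps Bq^4P$ edits overall, and at most $\eps BP^2\le\lambda P^2$ edits within any $k$ vertices.

Run the supposed algorithm on $(G_\ell,k)$. If its answer is positive, then the constraints are satisfiable by Claim~\ref{clm:sound}. If it is negative, let $F$ be the set of added edges. Since $(1-\lambda)BP-C|F|/q^4\ge(B-\frac14)P$, Claim~\ref{clm:compl} shows that $F$ attacks a value of every solution.

\medskip
\textbf{Learning from negative answers.}
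We use multiplicative weights (see~\cite{AHK}). Start with $\mu_i(a)=1$ for all $i$ and $a\in D_i$, and write $\mu_i(D_i)$ for the total weight of $D_i$. In each round, choose $\ell$ such that
\[
|\ell_i^{-1}(a)|\ge\frac{\mu_i(a)}{2\mu_i(D_i)}\,|X|\qquad\text{for all $i$ and $a\in D_i$,}
\]
which is possible as $|X|\ge2N$. Call the algorithm on $(G_\ell,k)$, and accept if the answer is positive. Otherwise double the weight of every attacked value. After $\lceil2K\log N\rceil+1$ negative answers, reject.

We never accept an unsatisfiable instance. Suppose now that $(a_1,\dots,a_K)$ is a solution, and let $\Phi=\prod_i\mu_i(a_i)/\mu_i(D_i)$. Initially $\Phi\ge N^{-K}$, and always $\Phi\le1$. The attacked values carry at most a fraction $1/(4K)$ of the weight of each $D_i$. So a negative answer multiplies $\Phi$ by at least $2(1+\frac1{4K})^{-K}>\sqrt2$. This happens at most $2K\log N$ times, and we accept.

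The running time is polynomial in $q$, hence of the form $f(K)N^{O(1)}$. The outcome is correct whenever (P1)--(P4) hold.
\end{proof}

\subsection{The lower bounds for \COL}

For $\de$ we work with \CC. The reduction will cover almost all the vertices by large cliques, and a random graph will take care of the rest.

\begin{lemma}\label{lem:random}
With high probability, the random graph $R=G(n,1/2)$ has the following property. For every vertex set $U$ and every set $F$ of at most $m$ pairs, $U$ can be covered by $O(\sqrt m+\sqrt n+|U|/\log n)$ cliques of $R-F$.
\end{lemma}
\begin{proof}
Let $\delta=1/\log^3n$. A vertex is \emph{deviant} for a set $A$ if its number of neighbors in $A$ is not within $(\frac12\pm\delta)|A|$. With high probability, every $A$ of size at least $n^{1/4}$ has at most $n^{1/8}$ deviant vertices. Indeed, if $A'$ consists of $\lceil n^{1/8}\rceil$ deviant vertices, then each of them has a degree into $A\setminus A'$ that is at least $\delta|A|/2$ away from its mean. This has probability $\exp(-\Omega(\delta^2|A||A'|))$, while there are at most $n^{|A|+|A'|}$ choices for sets of these sizes.

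Let $|U|\ge\sqrt n$ and $2\le j\le(\log n)/8$. A clique of $R[U]$ is \emph{typical} if each of its subsets $Q$ has between $(\frac12-\delta)^{|Q|}|U|$ and $(\frac12+\delta)^{|Q|}|U|$ common neighbors in $U$. A typical clique of size $i<j$ has at least $n^{3/8}/2$ common neighbors in $U$. All of them extend it to a typical clique, except possibly the at most $2^in^{1/8}\le n^{1/4}$ vertices that are deviant for the common neighborhood of one of its subsets. So it has $(1\pm O(j\delta))2^{-i}|U|$ typical extensions.

As $j^2\delta=o(1)$, at most a fraction $3/|U|^2$ of the ordered typical $j$-cliques start with two given vertices. A uniformly random typical $j$-clique thus contains on average at most $3j^2m/|U|^2$ pairs of $F$. If $j\le|U|^2/(6m)$, removing a vertex from each such pair gives a clique of $R-F$ of size at least $j/2$.

Hence, as long as $u\ge u_0=\sqrt n+\sqrt{12m}$ vertices remain, we can remove a clique of size $\Omega(\min(u^2/m,\log n))$. Halving $u$ takes $O(m/u+u/\log n)$ cliques. Summing these geometric series, and using singletons for the last $u_0$ vertices, gives the bound.
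\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}, first item]
There are constants $D$ and $\gamma\in(0,1)$ for which the following is NP-hard. Given a triangle-free graph $J$ with $\nu$ edges, no isolated vertex, and maximum degree at most $D$, and given $\kappa\le\nu$, tell whether its vertex cover number is at most $\kappa$ (yes-case) or more than $\kappa+2\gamma\nu$ (no-case). This is the bounded-degree gap of~\cite{PY,ALMSS}, after subdividing every edge twice, which raises the vertex cover number by the number of edges.

Let $k=\lfloor\kappa+\gamma\nu\rfloor\le2\nu$. In the no-case, any $k$ vertices of $J$ miss more than $\gamma\nu$ edges. Set $\eta=e^{-2D/\gamma}/10$. Choose $\lambda$ with $1/\lambda$ an integer and $9\sqrt\lambda\le\eta$, and then a small enough constant $\eps\le\lambda\eta^2/4$.

\medskip
\textbf{Construction of $G$.}
Take $n=\lceil\nu^{3/2}\rceil$ vertices and a set $X$ of $\lfloor\lambda\nu/(2D)\rfloor$ layers. The points are the elements of $X\times V(J)$. For each vertex $v$ and layer $x$, pick an edge $e_x(v)$ of $J$ uniformly and independently, and let
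\[
C_v=\{(x,a):x\in X,\ a\in e_x(v)\}.
\]
Let $G_0$ be the intersection graph of the sets $C_v$. The \emph{star} of a point is the set of the vertices $v$ such that $C_v$ contains it; this is a clique of $G_0$. Finally, $G$ is the union of $G_0$ and an independent random graph $R=G(n,1/2)$.

With high probability, the conclusions of Lemma~\ref{lem:light} (with $q=\nu$) and Lemma~\ref{lem:random} hold, as well as the following.
\begin{itemize}
\item[(Q1)] Any two sets $C_u,C_v$ intersect in at most $\log n$ layers, and any two stars of different layers share at most $\log n$ vertices.
\item[(Q2)] Every set $S$ of at least $\eta\sqrt\nu$ vertices with more than $\lambda|S|^2$ non-edges in $G_0$ has at least $\lambda|S|^2/4$ non-edges in $G$.
\item[(Q3)] In the no-case, any $k$ stars miss at least $5\eta n$ vertices.
\end{itemize}
The counts in (Q1) are binomial with mean at most 1, so they reach an integer $b$ with probability at most $1/b!$. Property (Q2) fails for a given $S$ with probability $e^{-\Omega(|S|^2)}$. For (Q3), fix $k$ points, and let $c_x$ be the fraction of $E(J)$ covered by those in layer $x$. Then $c_x\le1-\gamma$ and $\sum_xc_x\le2D$. So each vertex is missed independently with probability $\prod_x(1-c_x)\ge e^{-2D/\gamma}=10\eta$. The failure probability is $e^{-\Omega(n)}$, against $e^{O(\nu\log\nu)}$ choices of points.

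\medskip
\textbf{Correctness.}
We use the radius $m=\eps\nu^2$, which is at least $\eps n^{4/3}/3$.

\begin{claim}
In the yes-case, $(G,k)$ is robustly positive.
\end{claim}
\begin{cproof}
Let $F$ be a set of at most $m$ deleted edges. By (Q1), there is a layer $x$ such that at most $m\log n/|X|$ edges of $F$ lie within a star of $x$. Let $U$ contain one endpoint of each. The stars of $(x,a)$, for $a$ in a minimum vertex cover of $J$, cover $V(G)$. They are cliques of $G-F$ once $U$ is removed. By Lemma~\ref{lem:random}, $U$ is covered by $O(\sqrt\eps\,\nu+\nu^{3/4}+\eps D\nu/\lambda)$ more cliques. This is at most $\gamma\nu$ if $\eps$ is small enough.
\end{cproof}

\begin{claim}\label{clm:star}
If $|S|\ge\eta\sqrt\nu$ and $S$ has at most $\lambda|S|^2$ non-edges in $G_0$, then some star contains at least $(1-\eta)|S|$ vertices of $S$.
\end{claim}
\begin{cproof}
By (Q1) and~\eqref{eq:heavy}, there are $O(\nu^{1/10}\log n)$ $S$-heavy points. By (Q1) again, only $O(\nu^{1/5}\log^3n)=o(|S|)$ vertices have heavy points in two layers. Call an ordered pair of $S^2$ \emph{good} if its two sets share a heavy point, and each has heavy points in only one layer. By Lemma~\ref{lem:light}, at most $(2\lambda+4\lambda+o(1))|S|^2\le7\lambda|S|^2$ pairs are not good.

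So some $u\in S$ has at least $(1-7\lambda)|S|$ good partners. They all have their heavy points in the same layer $x$ as $u$. Write $e_x(u)=ab$. For every partner $v$, the edge $e_x(v)$ contains $a$ or $b$. Let $S_a$ be the set of partners for which it contains $a$ but not $b$, and define $S_b$ symmetrically. As $J$ is triangle-free, no pair of $S_a\times S_b$ shares a point of layer $x$, so none is good. Thus $2|S_a||S_b|\le7\lambda|S|^2$, and, say, $|S_b|\le2\sqrt\lambda|S|$. The star of $(x,a)$ then contains at least $(1-9\sqrt\lambda)|S|$ vertices of $S$.
\end{cproof}

\begin{claim}
In the no-case, $(G,k)$ is robustly negative.
\end{claim}
\begin{cproof}
Suppose that $V(G)$ has a partition into at most $k$ parts containing at most $m$ non-edges of $G$ in total. The parts of size less than $\eta\sqrt\nu$ cover at most $2\eta n$ vertices. Among the other parts $S$, those with at least $\lambda|S|^2/4$ non-edges cover at most $4m/(\lambda\eta\sqrt\nu)\le\eta n$ vertices. By (Q2), Claim~\ref{clm:star} applies to all the remaining parts. So some $k$ stars miss at most $4\eta n$ vertices, which contradicts (Q3).
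\end{cproof}

This proves the statement with $c=\eps/3$.
\end{proof}

We finish with $\dd$, for which the reduction is deterministic but superpolynomial.

\begin{proof}[Proof of Theorem~\ref{thm:col}, second item]
Given a $\nu$-vertex graph $H$, it is NP-hard to distinguish $\chi(H)\le\nu^{1/4}$ from $\chi(H)\ge\nu^{3/4}$~\cite{Zuckerman}. Under the ETH, there is thus an $a\in(0,1/4)$ such that this cannot be done in time $2^{O(\nu^a)}$. Let $q$ be a prime between $2^{\nu^a}$ and $2^{\nu^a+2}$.

\medskip
\textbf{Construction of $G$.}
Select half of the $q+1$ directions of the plane $\F_q^2$. Let $\Gamma$ be the graph on $\F_q^2$ joining two points when their line has a selected direction. By the Cauchy--Schwarz inequality in each direction, a set $S$ induces average degree at least $\frac{q+1}2(|S|/q-1)$ in $\Gamma$. This is more than $q/2$ when $|S|\ge2q$.

Replace every vertex of $H$ by a copy of $\Gamma$, and every edge by a complete bipartite graph. The resulting graph $G$ has $n=\nu q^2=2^{O(\nu^a)}$ vertices. Let $L=\lfloor\log n\rfloor+1$ and $k=\lfloor\nu^{1/4}\rfloor qL$. With $c=2/a$, the radius $d=\sqrt n/\log^cn$ is at most $q/\nu$. In particular $d\le q/4$ and $kd\le q^2/2$.

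\medskip
\textbf{Correctness.}
Suppose that $\chi(H)\le\nu^{1/4}$, and that a graph $F$ of maximum degree at most $d$ is added. We treat each color class of $H$ in $L$ independent rounds, with $q$ new colors per round. In a round, each copy of $\Gamma$ in the class picks a random unselected direction, and a random bijection from its $q$ lines to the colors. This coloring is proper in $G$, and two given vertices get the same color with probability at most $2/q$. So a vertex shares its color with an $F$-neighbor with probability at most $1/2$. As $n2^{-L}<1$, in some outcome every vertex has a round where this does not happen. Giving it its color from that round yields a proper $k$-coloring of $G+F$.

Conversely, consider a proper $k$-coloring of a graph within distance $d$ of $G$. In a copy of $\Gamma$, each color appears fewer than $2q$ times, and the colors appearing at most $d$ times cover at most $q^2/2$ vertices. So at least $q/4$ colors appear more than $d$ times in the copy. No color does so in two adjacent copies. This gives $k$ independent sets of $H$ that cover each vertex at least $q/4$ times. Sampling among them shows that $\chi(H)=O((k/q)\log\nu)=O(\nu^{1/4+a}\log\nu)$, which is less than $\nu^{3/4}$.

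A polynomial-time algorithm for \Side\ would therefore distinguish the two cases in time $2^{O(\nu^a)}$.
\end{proof}

\end{document}
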